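\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\HH{\mathbb H}
\newcommand\clC{\overline{\C}}
\newcommand\bd{\partial}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\dimhyp{\dim_{hyp}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Basin boundaries in the classes $\mathcal S$ and $\mathcal B$]{On the dimension of basin boundaries in the Speiser and Eremenko--Lyubich classes}
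\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire map and let $U$ be an immediate component of an attracting or parabolic basin. Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik asked whether $\bd U$ has dimension larger than~$1$. They proved this for bounded attracting components and for certain components of infinite degree in the Eremenko--Lyubich class~$\mathcal B$. We show that the hyperbolic dimension of $\bd U$ is always larger than~$1$ when $f$ has finitely many singular values. The same holds for components of finite degree of arbitrary transcendental entire maps, under an integrability condition. In contrast, we construct a map in class $\mathcal B$ with an attracting component of degree two whose boundary has Hausdorff dimension~$1$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be a transcendental entire map, $J(f)$ its Julia set and $\Sing(f)$ the set of its critical and finite asymptotic values. The map is in the \emph{Speiser class} $\mathcal S$ if $\Sing(f)$ is finite, and in the \emph{Eremenko--Lyubich class} $\mathcal B$ if $\Sing(f)$ is bounded. An \emph{immediate component} is a periodic Fatou component $U$ in the basin of an attracting or parabolic cycle. It is simply connected, and we write $p$ for its period. The \emph{hyperbolic dimension} $\dimhyp\bd U$ is the supremum of the Hausdorff dimensions $\dim_H X$ of the \emph{expanding repellers} $X\subset\bd U$, that is, of the compact $f^p$-invariant subsets on which $f^p$ is uniformly expanding.

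For rational maps, the boundary of a simply connected immediate component has hyperbolic dimension larger than~$1$ unless it is a circle or a circular arc. This is due to Przytycki \cite{Prz} in the attracting case, following Zdunik \cite{Zdu}, and to Gao and Xu \cite{GX} in the parabolic case. The Julia set of a transcendental entire map can have dimension~$1$ \cite{Bis}, but in class $\mathcal B$ its hyperbolic dimension exceeds~$1$ \cite{BKZ1}. Boundaries of individual basins were studied for exponential maps in \cite{BKZ2}. The following question, which goes back to a problem of Hamilton \cite[Problem~2.76]{HL}, was posed by Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik \cite{BKMPZ}.

\begin{question}
Does every component of an attracting or parabolic basin of a transcendental entire map have a boundary of Hausdorff dimension larger than $1$?
\end{question}

The main theorem of \cite{BKMPZ} gives $\dimhyp\bd U>1$ for attracting $U$ when $f\in\mathcal B$, $\deg f^p|_U=\infty$ and $\overline{\Sing(f^p|_U)}$ is a compact subset of $U$. That paper also treats parabolic components with these properties, if the parabolic point is not in $\overline{\Sing(f^p)}$, and bounded attracting components. Unbounded components of finite degree are left open there, even in class $\mathcal S$.

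We show that the answer is positive in class $\mathcal S$ and negative in class $\mathcal B$. For $z\in\bd U$, let $\delta(z)$ be the largest $r\le1$ such that $f^p$ maps a neighbourhood of $z$ univalently onto the disc $\D(f^p(z),r)$, with $\delta=0$ at critical points. Let $\omega$ be a harmonic measure of $U$. Consider the condition
\begin{equation}\label{eq:I}\tag{I}
\log\delta\in L^1(\omega)\ \text{ if $U$ is attracting},\qquad \log\delta\in L^4(\omega)\ \text{ if $U$ is parabolic}.
\end{equation}

\begin{thmA}
Let $U$ be an immediate component, of period $p$, of an attracting or parabolic basin of a transcendental entire map $f$. Then $\dimhyp\bd U>1$ in each of the following cases:
\begin{enumerate}[$($a$)$]
\item $\deg f^p|_U<\infty$ and \eqref{eq:I} holds;
\item $\deg f^p|_U=\infty$, $f\in\mathcal B$ and $\overline{\Sing(f^p|_U)}$ is a compact subset of $U$.
\end{enumerate}
Moreover, $\bd U$ contains an expanding repeller of dimension larger than $1$ whose points are accessible from $U$.
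\end{thmA}

The principal new case is (a). Case (b) is proved in \cite{BKMPZ} except when a parabolic point lies in $\overline{\Sing(f^p)}$; we give a short version of that argument which needs no such exception. In finite degree, \eqref{eq:I} holds if $U$ is bounded, and also if the number of singular values of $f^p$ in $\D(0,R)$ grows at most polynomially (Lemma~\ref{lem:suff}). Thus (a) covers all bounded parabolic components, the parabolic basin of $ze^{-z}$, and the unbounded basins of $z-1+e^{-z}\notin\mathcal B$ shown in \cite[Figure~1]{BKMPZ}.

\begin{corB}
Let $f\in\mathcal S$. Then $\dimhyp\bd U>1$ for every immediate component $U$ of an attracting or parabolic basin, and $\dim_H\bd U'>1$ for every component $U'$ of such a basin.
\end{corB}

One might expect the same throughout class $\mathcal B$. This is false.

\begin{thmC}
There is a map $f\in\mathcal B$ with a superattracting fixed point whose immediate component $U$ satisfies $\deg f|_U=2$ and $\dim_H\bd U=1$.
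\end{thmC}

Here $\Sing(f|_U)$ is a single point. Hence the assumption of infinite degree cannot simply be deleted from \cite[Theorem~A]{BKMPZ}, and \eqref{eq:I} cannot be deleted from Theorem~A(a).

\begin{remark}
A condition like \eqref{eq:I} was used by Jov\'e \cite{Jov}, together with the integrability of $\log|f'|$, to construct inverse branches along typical backward orbits in $\bd U$. Lemma~\ref{lem:pesin} is a result of that kind with no assumption on $f'$. Deriving analytic rigidity from the bound $\dimhyp\bd U\le1$ is also the strategy of \cite{GX}, where it is carried out by comparing Lyapunov exponents. We do not know whether the exponents in \eqref{eq:I} are optimal, and we do not treat components of infinite degree outside case (b).
\end{remark}

Section~\ref{sec:prelim} collects standard tools and Section~\ref{sec:summary} outlines the arguments. Theorem~A and Corollary~B are proved in Sections~\ref{sec:branches}--\ref{sec:infinite}, with one lemma deferred to the appendix. Sections~\ref{sec:adm}--\ref{sec:C}, which have their own notation, prove Theorem~C.

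\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $\HH_{>a}=\{\Re z>a\}$, and similarly for the other inequalities. Let $\T=\bd\D$, let $m$ be arc length on $\T$, and let $\mathcal D_n$ be the family of the $2^n$ closed dyadic arcs of generation $n$. For an arc $J$ with centre $\xi$ put $|J|=m(J)$ and $z_J=e^{-|J|}\xi$. A family of arcs has \emph{finite entropy} if $\sum\kappa(|J|)<\infty$, where $\kappa(t)=t\log(20/t)$. A map is \emph{real} if it commutes with complex conjugation. The letter $C$ denotes constants which may change from line to line. Limits of compact sets are Hausdorff limits, taken along a subsequence if necessary.

\subsection{Conformal repellers}
Let $f$ be entire. The next lemma follows from Bowen's formula \cite[Corollary~9.1.7]{PU}, since distinct branches of $f^{-n}$ have disjoint images.

\begin{lemma}\label{lem:ifs}
Let $B$ be a Jordan domain and let $h_1,\dots,h_r$ be distinct univalent branches of $f^{-n}$ defined near $\overline B$, with $h_i(\overline B)\subset B$ and $\sum_i\inf_B|h_i'|>1$. Then their limit set $\Lambda$ has $\dim_H\Lambda>1$, and $\bigcup_{j<n}f^j(\Lambda)\subset J(f)$ is an expanding repeller.
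\end{lemma}

If finitely many contractions map a path-connected set $A$ into itself, then every point of their limit set is the endpoint of a curve in $A$. Indeed, join a point $v\in A$ to its images by paths in $A$, and concatenate images of these paths. This will give both $\Lambda\subset\bd U$ and accessibility.

\subsection{Boundary behaviour of conformal maps}
Let $\varphi\colon\D\to\C$ be univalent. By Koebe's theorem, $\log\varphi'$ is Lipschitz for the hyperbolic metric. Put $N(\xi)=\sup_r(1-r)^{1/2}|\varphi'(r\xi)|$.

\begin{lemma}\label{lem:F}
We have $m\{N>t\}\le Ct^{-1/10}$. There are closed sets $F\subset\T$, with $m(\T\setminus F)$ arbitrarily small, on which $N$ is bounded and whose complementary arcs have finite entropy.
\end{lemma}

\begin{proof}
By \cite[Theorem~8.5]{Pom}, $\int|\varphi'(r\xi)|^{1/10}dm\le C(1-r)^{-1/25}$. So the arcs $J\in\mathcal D_n$ with $|\varphi'(z_J)|>t|J|^{-1/2}$ have total length at most $Ct^{-1/10}2^{-n/100}$. Remove the open doubles of all these arcs from $\T$. On the remaining set $F$ we have $N\le Ct$. The entropy is finite because $\kappa$ is subadditive.
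\end{proof}

For every arc $J$ the limit $\Theta(J)=\lim_{r\to1}\int_J\log|\varphi'(r\xi)|\,dm$ exists, and
\begin{equation}\label{eq:Theta}
\big|\Theta(J)-|J|\log|\varphi'(z_J)|\big|\le C|J|,\qquad|\Theta(J)|\le C\kappa(|J|).
\end{equation}
This follows from Cauchy's theorem in the Carleson box over $J$; see Makarov \cite{Mak}.

\begin{lemma}\label{lem:add}
If arcs $J_i$ of finite entropy partition an arc $J$ up to a null set, then $\Theta(J)=\sum_i\Theta(J_i)$.
\end{lemma}

\begin{proof}
Remove from $J$ the arcs with $|J_i|\ge\eps$. There remain at most $C/\eps$ arcs, of total length $s=o(1/\log(1/\eps))$. By \eqref{eq:Theta} and concavity, they contribute at most $Cs\log(C/(s\eps))$ to $\Theta(J)$. This tends to $0$ with $\eps$.
\end{proof}

\section{Summary of the proofs}\label{sec:summary}

In case (a) of Theorem~A, condition \eqref{eq:I} provides many univalent inverse branches on a fixed disc. They correspond to arbitrarily fine partitions of an arc of $\T$, of finite entropy. If $\dimhyp\bd U\le1$, the sums of their derivatives are bounded. Then $\Theta$ has bounded variation on a set of positive measure, so the Riemann map has angular derivatives. Rescaling at such a point shows that it extends across $\T$, which is impossible for transcendental $f$. In case (b) the large sums come from many unbounded curves crossing one disc.

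The map in Theorem~C is a limit of maps which are quadratic-like near the closure of their basin. We repeatedly stretch the leftmost point of the basin along the negative axis. Between these steps we smooth the boundary near that point over a very long range of scales, which brings its dimension close to~$1$. All changes take place in regions that move off to infinity. To control the limit, we attach to each approximating map a compact set $Z$ which nearly contains all later basins and which has dimension one outside the closure of the present basin.

\section{Components of finite degree -- inverse branches}\label{sec:branches}

Assume (a) and replace $f$ by $f^p$. Then $f\colon U\to U$ is proper \cite[Proposition~2.8]{BFR}. So for a Riemann map $\varphi\colon\D\to U$, the map $g=\varphi^{-1}\circ f\circ\varphi$ is a Blaschke product of degree $d\ge2$. Its Julia set is $\T$. We normalize it by $g(1)=1$.

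In the attracting case let also $g(0)=0$, and put $\mu=m$. In the parabolic case let $1$ be the Denjoy--Wolff point. In a half-plane coordinate $x$ sending $1$ to $\infty$ we then have $g(x)=x-\sum_jc_j/(x-t_j)$ with $c_j>0$, $t_j\in\R$, and we put $\mu=dx$. In both cases $\mu$ is invariant and conservative \cite{DM}. The derivative $Dg$ with respect to $\mu$-length exceeds $1$ on $\T\setminus\{1\}$, and $\int\log Dg\,d\mu<\infty$.

Let $I$ be a component of $\T\setminus g^{-2}(1)$ with $1\notin\overline I$. The critical orbits of $g$ do not accumulate on $\overline I$. Hence all branches of $g^{-n}$ on $I$ extend univalently to a fixed neighbourhood $\Delta_0$ of $\overline I$. The first return map $T\colon I\to I$ preserves $\mu|_I$. It has countably many inverse branches, each defined on all of $I$ and contracting $\mu$-length by a factor $\theta<1$. By Kac's formula, $\int_I\log DT\,d\mu<\infty$.

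A point of the natural extension $(\hat I,\hat T,\hat\mu)$ of $T$ consists of a \emph{past}, which is a sequence of branches of $T^{-1}$, and a point $\xi_0\in I$. By bounded distortion, $\hat\mu$ is comparable to a product $\nu\times m|_I$. A past determines branches $G_n$ of $g^{-n}$ on $\Delta_0$ with $g\circ G_{n+1}=G_n$. We write $\xi_n=G_n(\xi_0)$ and $x_n=\varphi(\xi_n)$.

\begin{lemma}\label{lem:pesin}
For almost every point of $\hat I$ there is $\rho>0$ with the following property. For every $n$ there is a univalent branch $h_n$ of $f^{-n}$ on $\D(x_0,\rho)$ with $h_n\circ\varphi=\varphi\circ G_n$ on a terminal segment of the radius $[0,\xi_0)$.
\end{lemma}

\begin{proof}
Split $\xi_1,\xi_2,\dots$ into blocks, the $k$th of which ends with the $k$th visit to $I$. For a Borel set $A$, the $\hat\mu$-integral of the number of points of the $k$th block in $A$ is at most $\mu(A)$.

Fix $\lambda>1$ with $\lambda^2\sqrt\theta<1$. Let $A_k=\T$ in the attracting case and $A_k=\{|x|\le k^{3/2}\}$ in the parabolic case. Put
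\[
B_k=\{\xi\in A_k:\ g(\xi)\notin A_k\ \text{ or }\ N(\xi)>\lambda^k\ \text{ or }\ \delta(\varphi(\xi))<\lambda^{-k}\}.
\]
In the parabolic case, $\mu\le Ck^3m$ on $A_k$, and the first alternative occurs only within $Ck^{-3/2}$ of the poles $t_j$. So in both cases \eqref{eq:I} and Lemma~\ref{lem:F} give $\sum\mu(B_k)<\infty$. Also $\sum k^{-3}\mu(A_k)<\infty$. By the Borel--Cantelli lemma, almost surely the following holds for large $k$: the $k$th block misses $B_k$, therefore lies in $A_k$, and has at most $k^3$ points. Almost surely, also $N(\xi_n)<\infty$ and $\delta(x_n)>0$ for all $n$.

Let $\alpha$ be a short terminal segment of $[0,\xi_0)$ and put $\eps_n=\diam\varphi(G_n(\alpha))$. By Koebe's theorem, $G_n(\alpha)$ lies in a fixed Stolz angle at $\xi_n$ and has diameter comparable to $|G_n'(\xi_0)|$. For $\xi_n$ in the $k$th block, $k$ large, this gives $\eps_n\le CN(\xi_n)|G_n'(\xi_0)|^{1/2}\le C\lambda^k\theta^{k/2}$. Hence the numbers $s_n=2(\eps_n/\delta(x_{n+1}))^{1/2}$ are summable.

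Choose $n_0$ with $\sum_{n\ge n_0}s_n<1/2$. The points $x_n$ are not critical, so there are local branches $h_n$ with $h_n(x_0)=x_n$, and these satisfy the required identity. Take $\rho_{n_0}$ so small that $h_{n_0}$ is defined on $\D(x_0,\rho_{n_0})$ and this disc does not contain $\varphi(\alpha)$. Put $\rho_{n+1}=(1-s_n)\rho_n$.

Suppose that $h_n$ is defined on $\D(x_0,\rho_n)$. The one-quarter theorem gives $\rho_n|h_n'(x_0)|\le4\eps_n$. By the growth theorem, $|h_n-x_n|<4\eps_n/s_n^2=\delta(x_{n+1})$ on $\D(x_0,\rho_{n+1})$, so $h_{n+1}$ is defined there. We can therefore take $\rho=\rho_{n_0}/2$.
\end{proof}

Take $F$ from Lemma~\ref{lem:F} with $m(F\cap I)>0$. By Fubini's theorem there are a density point $\xi_*\in F\cap I$ of $F$, a number $\rho>0$ and a set $\mathcal G$ of pasts with $\nu(\mathcal G)>0$, for which Lemma~\ref{lem:pesin} holds with $\xi_0=\xi_*$ and this $\rho$. Let $B=\D(\varphi(\xi_*),\rho/2)$ and let $\Delta\Subset\Delta_0$ be a disc centred at $\xi_*$. Let $V$ be the component of $\Delta\cap\varphi^{-1}(B)$ containing a terminal segment $[z_*,\xi_*)$ of the radius.

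An inverse branch $G$ of an iterate of $T$ is a branch of some $g^{-n}$. We call it \emph{good} if there is a univalent branch $h_G$ of $f^{-n}$ on $\D(\varphi(\xi_*),\rho)$ with
\begin{equation}\label{eq:good}
h_G\circ\varphi=\varphi\circ G\quad\text{on }V.
\end{equation}

\begin{lemma}\label{lem:part}
For every $k$, the arc $I$ has a partition $\mathcal P_k$ up to a null set, of finite entropy, into arcs $G(I)$ of length at most $C\theta^k$ with $G$ good.
\end{lemma}

\begin{proof}
Let $\tau_k$ be the $k$th return time of $\hat T$ to $\mathcal G\times I$. By Kac's formula, $\log DT^{\tau_k}$ is integrable over $\mathcal G\times I$. Fix a past in $\mathcal G$ for which $\tau_k$ is finite almost everywhere on $I$ and $\log DT^{\tau_k}$ is integrable over $I$. The past of the $j$th image of a point depends only on its own past and on the branch of $T^j$ that is applied. So the level sets of $\tau_k$ are unions of full branches of the corresponding iterates of $T$, and these form $\mathcal P_k$. Their inverses are initial parts of pasts in $\mathcal G$, hence good. The integrability gives finite entropy.
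\end{proof}

\section{Components of finite degree -- proof of Theorem A(a)}

Suppose, for a contradiction, that $\bd U$ contains no expanding repeller of dimension larger than $1$ consisting of accessible points. Let $J_*\subset I$ be a short closed arc around $\xi_*$ with endpoints in $F$. Then $F_*=F\cap J_*$ has positive measure. Let $\mathcal P_k^*$ consist of the arcs of $\mathcal P_k$ that meet $F_*$.

\begin{lemma}\label{lem:sum}
If $J_*$ is short enough, then $\sum_{J\in\mathcal P_k^*}|J||\varphi'(z_J)|\le C$ for all large $k$.
\end{lemma}

\begin{proof}
Let $J=G(I)\in\mathcal P_k^*$ and $\xi\in J\cap F_*$, where $k$ is so large that $|J|\le|J_*|$. The point $G(z_*)$ is at bounded hyperbolic distance from $z_J$. Join it to the radius $[0,\xi)$, follow this radius until the distance to $\T$ is $|J_*|$, and cross over to $[z_*,\xi_*)$. As $N$ is bounded on $F$, the $\varphi$-image of this path stays within $C|J_*|^{1/2}$ of $\varphi(\xi_*)$. So $G(z_*)\in V$, and $\varphi(G(z_*))$ is close to the centre of $B$. By \eqref{eq:good} and Koebe's theorem,
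\[
|h_G'|\asymp|J||\varphi'(z_J)|\le C|J|^{1/2}\quad\text{on }B.
\]
For large $k$ we obtain $h_G(\overline B)\subset B$ and $G(\Delta)\subset\Delta$, and therefore $G(V)\subset V$.

If the lemma fails, then finitely many of these branches, for one $k$, satisfy $\sum\inf_B|h_G'|\ge2$. Their $r$-fold compositions are branches of $f^{-n}$ with $n\le Cr$. For large $r$, those with one suitable value of $n$ satisfy $\sum\inf_B|h'|\ge2^r/(Cr)>1$. Different words give different branches of $g^{-n}$, since the images of $I$ are disjoint. These branches differ at $z_*$, so by \eqref{eq:good} the branches of $f^{-n}$ are distinct too. They preserve $\varphi(V)\subset U$, and Lemma~\ref{lem:ifs} contradicts our assumption.
\end{proof}

\begin{lemma}\label{lem:ang}
The derivative $\varphi'$ has a finite non-zero angular limit almost everywhere on $F_*$.
\end{lemma}

\begin{proof}
For each component of $J_*\setminus F_*$, add to $\mathcal P_k^*$ the subarc of that component not covered by $\mathcal P_k^*$. The resulting family $\mathcal Q_k$ has finite entropy and partitions an arc containing $J_*$ up to a null set. By \eqref{eq:Theta} and Lemma~\ref{lem:F}, the sum of $|\Theta|$ over the added arcs is bounded independently of $k$. By \eqref{eq:Theta}, Lemma~\ref{lem:sum} and the inequality $\log t\le t$, so is the sum of $\max(\Theta,0)$ over $\mathcal P_k^*$. Lemma~\ref{lem:add} now gives $\sum_{J\in\mathcal Q_k}|\Theta(J)|\le C$.

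Take finitely many non-overlapping arcs with endpoints in $F_*$. After moving the endpoints by at most $C\theta^k$, each of them is partitioned by arcs of $\mathcal Q_k$. Apply Lemma~\ref{lem:add} and let $k\to\infty$: the sum of $|\Theta|$ over the given arcs is at most $C$. Thus the continuous function with increments $\Theta$ has bounded variation on $F_*$. So it has a finite derivative along $F_*$ almost everywhere.

If $\xi$ is such a point and a density point of $F_*$, then $\Theta(J)/|J|$ is bounded for suitable arcs $J$ of all small scales ending at $\xi$. By \eqref{eq:Theta}, $\log|\varphi'|$ is bounded in every Stolz angle at $\xi$. Plessner's theorem \cite[Chapter~6]{Pom} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \rm A(a)]
Choose $\xi$ as in Lemma~\ref{lem:ang} which lies in an arc $G_k(I)\in\mathcal P_k$ for every $k$. Then $G_k(z)\to\xi$ non-tangentially for $z\in V$. Consider the univalent maps
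\[
\tilde G_k=\frac{G_k-G_k(z_*)}{G_k'(z_*)},\qquad\tilde h_k=\frac{h_{G_k}-h_{G_k}(\varphi(z_*))}{\varphi'(\xi)G_k'(z_*)}.
\]
By \eqref{eq:good}, $(\tilde h_k\circ\varphi)'/\tilde G_k'=(\varphi'\circ G_k)/\varphi'(\xi)\to1$ on $V$. So a subsequence converges to univalent maps $\tilde G$ on $\Delta$ and $\tilde h$ on $B$, with $\tilde h\circ\varphi=\tilde G$ on $V$. Letting $z\to\xi_*$ radially gives $\tilde h(\varphi(\xi_*))=\tilde G(\xi_*)$. Hence $\tilde h^{-1}\circ\tilde G$ extends $\varphi$ holomorphically to a neighbourhood of $\xi_*$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\section{Components of infinite degree and proof of Corollary B}\label{sec:infinite}

\begin{proof}[Proof of Theorem \rm A(b)]
We follow the scheme of \cite{BKMPZ}, but use a disc $D$ that need not be forward invariant. Assume $p=1$ and $0\in U$. Let $D\subset U$ be a closed hyperbolic disc centred at $0$, with $\overline{\Sing(f|_U)}$ in its interior.

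\smallskip\noindent\emph{Step $1$: branches inside $U$.}
Let $\mathcal V$ be a component of $U\cap f^{-1}(U\setminus\inter D)$. It covers $U\setminus\inter D$. If the covering were finite, $U\setminus\mathcal V$ would be a Jordan domain mapped properly onto $\inter D$, and $\deg f|_U$ would be finite. So $\mathcal V\cong\R\times[0,1)$ is a universal covering. Let $\tau$ generate its deck group. For compact $K\subset U$, the set $\mathcal V\cap f^{-1}(K)$ is closed in $\C$. Hence the boundary line of $\mathcal V$ tends to $\infty$ in both directions, and $\tau^l\to\infty$ locally uniformly.

Remove from $\mathcal V$ a box $(-n,n)\times[0,t)$ containing $\mathcal V\cap D$. The remainder $\mathcal V'$ is simply connected. It is bounded in $U$ by a curve $\sigma$ with both ends at $\infty$. Let $h_0\colon\mathcal V'\to\mathcal V$ be a branch of $f^{-1}$ and put $h_l=\tau^l\circ h_0$. These maps have disjoint images. The curves $h_l(\sigma)$ have both ends at $\infty$. They leave every compact set as $l\to\infty$, because bounded parts of them are mapped into a compact part of $\sigma$. Since $h_l(\sigma)$ separates $h_l(\inter\mathcal V')$ from the boundary line of $\mathcal V$, the sets $h_l(\mathcal V')$ also leave every compact set.

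Join $h_0(v)$ to $h_1(v)$, for some $v\in\mathcal V'$, by a rectifiable path $\eta_0\subset\inter\mathcal V$, and put $\eta_l=\tau^l(\eta_0)$. Choose $a$ with $\overline{\Sing(f)}\cup\{f(0)\}\subset\D(0,e^a)$. For large $l_0$, the set
\[
A=\bigcup_{l\ge l_0}\big(\eta_l\cup h_l(\mathcal V')\big)
\]
is a path-connected subset of $\inter\mathcal V'\cap\{|z|>e^{a+8\pi+1}\}$, and $h_l(A)\subset A$ for $l\ge l_0$. By moving $v$ within $\mathcal V'$ and prolonging $\eta_0$ accordingly, we may assume $v\in A$.

\smallskip\noindent\emph{Step $2$: logarithmic coordinates.}
Fix a logarithm on $\mathcal V'$, and mark images under it with a tilde. For $l\ge l_0$, the map $\log\circ h_l\circ\exp$ on $\tilde A$ is the restriction of a univalent map $H_l$ on $\HH_{>a}$ with $|H_l'(z)|\le4\pi/(\Re z-a)$; see \cite[Section~2]{EL}. So the $H_l$ preserve $\tilde A$ and its $1$-neighbourhood, and contract distances there by a factor $1/2$. Koebe's theorem for $\log\circ\tau^l$ near $\eta_0$ shows that $\tilde\eta_l$ has length at most $C|H_l'(\tilde v)|\le C$.

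Let $w\in\overline{\tilde A}$ be the fixed point of $H=H_{l_0}$, and put $\phi_{j,l}=H^n\circ H_j\circ H_l$. By Koebe's theorem again, the path $\eta_{j,l}=H^n(H_j(\tilde\eta_l))$, which starts at $\phi_{j,l}(\tilde v)$, has length at most $C|\phi_{j,l}'(w)|$. Here $C$ does not depend on $n,j,l$.

Given $M$, take $n$ large and $l_0\le j<l_0+M$. The curve $\bigcup_{l\ge l_0}\eta_{j,l}$ starts in $\D(w,1/8)$. It tends to $\infty$, because its image under $f^{n+1}\circ\exp$ does. So finitely many of its pieces meet $\D(w,1/4)$, and their total length is at least $1/8$. For these pieces, $\phi_{j,l}$ maps $\overline{\D(w,1/2)}$ into its interior. Summing over them and over $j$ gives $\sum|\phi_{j,l}'(w)|\ge M/(8C)$.

These maps project to branches of $f^{-(n+2)}$ on $\exp\D(w,1)$. The branches are distinct, because the points $h_{l_0}^n(h_j(h_l(v)))$ are. For large $M$, Lemma~\ref{lem:ifs} applies, and the limit set is accessible through $A\subset U$.
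\end{proof}

\begin{lemma}\label{lem:suff}
Let $\deg f^p|_U<\infty$. Then \eqref{eq:I} holds if $U$ is bounded, or if the number of points of $\Sing(f^p)$ in $\D(0,R)$ grows at most polynomially.
\end{lemma}

\begin{proof}
By Beurling's estimate, $\omega(\D(z,t))\le C\sqrt t$ and $\omega\{|z|>R\}\le C/\sqrt R$. Take $R$ to be a small power of $1/t$. It follows that $\omega\{\dist(\cdot,S)<t\}\le Ct^c$, with $c>0$, for every set $S$ with a polynomial counting function. In the second case, use $\delta(z)\ge\min(1,\dist(f^p(z),\Sing(f^p)))$ and $f^p_*\omega\asymp\omega$. In the first, use $\delta\ge c|(f^p)'|^2\ge c'\dist(\cdot,S)^C$ on $\bd U$, where $S$ is the finite set of critical points of $f^p$ in $\overline U$.
\end{proof}

\begin{proof}[Proof of Corollary \rm B]
Iterates of $f$ belong to $\mathcal S$, so the first assertion follows from Theorem~A and Lemma~\ref{lem:suff}. Let $f^k(U')\subset U$; then $f^k(U')$ is dense in $U$ \cite[Proposition~2.8]{BFR}. Cover $\C\setminus\Sing(f^k)$ by countably many discs $B$ that avoid $\Sing(f^k)$. The accessible points of $\bd U$ have dimension larger than $1$. Hence for some $B$ and some component $V$ of $U\cap B$, the set $\bd V\cap B$ has dimension larger than $1$. A branch of $f^{-k}$ on $B$ maps $V$ into $U'$, and so it maps $\bd V\cap B$ into $\bd U'$.
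\end{proof}

\section{Construction of the example -- admissible maps}\label{sec:adm}

Fix a large number $b$ and put
\[
E(w)=b(1-e^{-w}),\qquad q_0(z)=\frac{bz^2}{(z+b)^2},\qquad\Pi=\HH_{>-1/(4b)}.
\]
The map in Theorem~C will be $E\circ q$, where $q$ is a limit of real rational maps with finite critical values in $\Pi$. Note that $E(\Pi)$ is bounded.

Let $P\subset\C$ be the open $1$-neighbourhood of $[b,+\infty)$, and let $K_0=\clC\setminus P$. The branch $\ell(z)=-\log(1-z/b)$ of $E^{-1}$, with $\ell(\infty)=\infty$, embeds $K_0$ in $\clC$. To a rational map $q$ we associate the partially defined map
\[
f=\ell^{-1}\circ q\colon\ q^{-1}(\ell(K_0))\to K_0.
\]
It is continuous and finite-to-one. It sends the poles of $q$ to $\infty$ and agrees with $E\circ q$ on the rest of its domain. All preimages below refer to this restricted map.

We call $q$ \emph{admissible} if it satisfies conditions (Q1)--(Q5) below.
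\begin{itemize}
\item[(Q1)] $q$ is real, $q(0)=q'(0)=0$, and $|q-q_0|<\eps_0$ on $\HH_{\ge-1/2}\cup\{\infty\}$.
\end{itemize}
As $b\to\infty$, the map $E\circ q_0$ tends to $z^2$ locally uniformly. We fix $b$ large and then $\eps_0$ small, so that (Q1) has the following elementary consequences. The map $E\circ q$ sends $\overline P\cup\{\infty\}$ into $\D(b,1)$; in particular $f$ is undefined at $\infty$. It has a repelling fixed point $\beta$ near $1$, and the points of $[0,\beta)$ converge to $0$. The points of $(\beta,+\infty)$ are mapped into $(\beta,b)$ and eventually enter $P$. Finally, $q(z)=c_2z^2+c_3z^3+\cdots$ with $c_2>0$ and $c_*:=bc_3/c_2-1\ne0$ (for $q_0$ we have $c_*=-3$).

Let $K_j$ be the component of $f^{-j}(K_0)$ containing $0$. Since $f^{-1}(K_0)\subset\inter K_0$, we have $K_{j+1}\subset\inter K_j$. The remaining conditions are:
\begin{itemize}
\item[(Q2)] There is $x<-1/2$, called the \emph{tip}, such that $0<q<q(\beta)$ on $(x,0)$ and $q(\beta)<q\le+\infty$ on $(-\infty,x)$. All poles of $q$ lie in $(-\infty,x)$.
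\item[(Q3)] All finite critical values of $q$ lie in $\Pi$.
\item[(Q4)] Some $K_j$ lies in a simply connected domain $N\subset K_0\cap\C$ such that $0$ is the only critical point of $q$ in $f^{-1}(N)$.
\item[(Q5)] No critical point of $q$, other than a pole, is mapped into $\Gamma=[-\infty,x]\subset\clC$ by an iterate $f^i$, $i\ge1$.
\end{itemize}
The following consequence of (Q1) and (Q2) will be used repeatedly:
\begin{equation}\label{eq:Gamma}
\text{all images of a point of }\Gamma\setminus\{x\}\text{ under }f^i,\ i\ge1,\text{ lie in }(\beta,b)\cup\{\infty\}.
\end{equation}

The map $q_0$ is admissible. Its critical points are $0$ and $-b$, so only (Q4) needs checking. The $f$-preimages of $w$ are the points $bu/(b-u)$ with $u^2=b\ell(w)$. On $K_0$ we have $\Re\ell\le\log b$ and $|\Im\ell|<\pi$. Hence $|\Re u|\le b/2$, and so $K_1\subset\overline{\D(0,b)}$. On $K_1$ we then have $|\ell|\le\log b+\pi$, so $K_2\subset N=\D(0,b/2)$.

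\begin{lemma}\label{lem:ql}
Under \textup{(Q1)--(Q4)}, $f$ has a quadratic-like restriction with critical point $0$ and filled Julia set $\bigcap_jK_j$.
\end{lemma}

\begin{proof}
Let $N'$ be the component of $f^{-1}(N)$ containing $0$. In suitable conformal coordinates, $f\colon N'\to N$ is $z\mapsto z^2$. Let $\hat K_j$ denote $K_j$ with its holes filled in. Then $N'\cap f^{-1}(\hat K_j)=\hat K_{j+1}$. The component $W$ of $\inter\hat K_j$ containing $0$ contains $\hat K_{j+1}$. So $W'=N'\cap f^{-1}(W)\Subset W$, and $f\colon W'\to W$ is the required restriction.
\end{proof}

By straightening \cite{DH}, $\bigcap_jK_j=\overline U$ for a quasidisc $U$. There is a real Riemann map $\varphi\colon\overline\D\to\overline U$ with $f(\varphi(z))=\varphi(z^2)$, $\varphi(1)=\beta$ and $\varphi(-1)=x$. In particular $q'(x)<0$.

\begin{lemma}\label{lem:gen}
If $q$ satisfies \textup{(Q1)--(Q4)}, then $tq$ is admissible for all real $t$ near $1$ outside a countable set.
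\end{lemma}

\begin{proof}
Conditions (Q1)--(Q4) persist for $t$ near $1$. Let $c$ be a critical point with finite value $v$, and put $z_i(t)=(E\circ tq)^i(c)$. If $v$ is real, then $z_i(t)\in(-1/2,b)$ for all $i\ge1$, by (Q3). Otherwise, expand at $t=0$:
\[
z_1=btv\big(1-\tfrac12vt+\cdots\big),\qquad z_i=a_it^{2^i-1}v^{2^{i-1}}\big(1+2^{i-2}c_*vt+\cdots\big)\quad(i\ge2),
\]
with $a_i\ne0$. So the Taylor coefficients of $z_i$ are not all real. The function $z_i$ is holomorphic outside a closed countable set. Therefore it takes real values for only countably many real $t$.
\end{proof}

For $s\ge4$, let $H_s=\{e^{2\pi i\theta}:|\theta-1/2|<2^{-s}\}$. Let $\Sigma_s\subset\T$ be the set of points whose orbits under $z^2$ avoid $H_s$. Its topological entropy is less than $\log2$. Put
\[
P_s(q)=\lim_{n\to\infty}\frac1n\log\sum_{J\in\mathcal D_n,\ J\cap\Sigma_s\ne\emptyset}\diam\varphi(J).
\]
This is the topological pressure of $-\log|f'\circ\varphi|$ on $\Sigma_s$.

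\section{Construction of the example -- semicontinuity}

Let $q$ be admissible. A \emph{perturbation supported on} a compact set $Y$ is a sequence of rational maps $q_k$ which satisfy (Q1) and converge to $q$ locally uniformly on $\clC\setminus Y$. The objects associated with $q_k$ are denoted by $f_k$, $U_k$, $K_j(q_k)$ and so on.

By (Q5), the preimage under $f^i$ of a bounded closed segment of $\Gamma$ is a finite union of disjoint arcs. We call them its \emph{lifts of depth $i$}. A lift \emph{starts} at the preimage of the right endpoint. We consider two types of support, each with an associated continuum $L$.
\begin{itemize}
\item \emph{Type} I: $Y\subset\bd U\cup I$, where $I=[x',x]$ contains no poles (possibly $x'=x$). Here $L$ is the union of $\overline U$ and all lifts of $I$, of depth $i\ge0$, that start on $\bd U$.
\item \emph{Type} II: $Y=[y',y]$, where $y$ is a pole and is the only pole in $Y$. Here $L=\overline U$.
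\end{itemize}
In type I, these lifts are disjoint and meet $\overline U$ only at their starting points, by \eqref{eq:Gamma}. A lift of depth $i$ lies in $K_i$, so their diameters tend to zero. Thus $L$ is a continuum which does not separate the plane, and $L\cap\R=[x',\beta]$.

In both types, (Q4) and (Q5) show that $0$ is the only critical point in $f^{-1}(L)$. So $L$ has a Jordan neighbourhood $N_L$ such that $0$ is the only critical point in $f^{-1}(\overline{N_L})$. The component of $f^{-1}(N_L)$ containing $0$ has degree two, so it meets $f^{-1}(L)$ exactly in $L\cap f^{-1}(L)$. Hence $L_1=f^{-1}(L)\setminus L$ is compact.

\begin{lemma}\label{lem:K}
Consider a perturbation of type \textup{I} or \textup{II}. For every neighbourhood of $L$ there is $j$ such that $K_j(q_k)$ lies in this neighbourhood for all large $k$.
\end{lemma}

\begin{proof}
Let $A$ be the union of $\overline U$ and the set of limits of points of $K_j(q_k)$ as $j,k\to\infty$. It is a continuum in $K_0$ with $f(A\setminus Y)\subset A$, so it misses $(\beta,+\infty]$. We must show that $A\subset L$.

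In type II, \eqref{eq:Gamma} shows that the compact sets $Y$ and $f^{-1}(A)$ are disjoint. They cover $A$, so $A\subset f^{-1}(A)$. Hence $A\subset\bigcap_jK_j=L$.

In type I, for every $j$ the set $A$ is covered by $f^{-j}(A)$ and the finitely many lifts of $I$ of depth less than $j$. By \eqref{eq:Gamma}, these lifts meet $f^{-j}(A)$, and one another, only at starting points. Collapsing each lift to its starting point maps $A$ onto a connected subset of $f^{-j}(K_0)$ containing $0$, hence into $K_j$. So a point of $A\setminus\overline U$ lies on a lift whose starting point belongs to every $K_j$, that is, to $\overline U$.
\end{proof}

We now define the set which will nearly contain all later basins. An \emph{outgoing path of depth $i$} is a path in $f^{-i}(\Gamma)$ along which $f^i$ moves monotonically towards $-\infty$. We parametrize it by the value of $f^i$. As $f^i$ is finite-to-one, the outgoing paths of a given depth are equicontinuous. A \emph{chain} is a finite concatenation of outgoing paths. By \eqref{eq:Gamma}, the depths of its non-constant pieces do not increase. After merging pieces, we may assume that they strictly decrease.

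Let $Z_j$ consist of $K_j$ and all points reached from $K_j$ by chains. In such a chain the pieces of depth at least $j$ stay in $K_j$. So $Z_j$ is compact and lies in $K_j\cup\bigcup_{i<j}f^{-i}(\Gamma)$. The compact set $Z=\bigcap_jZ_j$ therefore satisfies
\begin{equation}\label{eq:Z}
\overline U\subset L\subset Z,\qquad\dim_H(Z\setminus\overline U)\le1.
\end{equation}

\begin{lemma}\label{lem:Z}
Consider a perturbation of type \textup{I} or \textup{II} by admissible maps. Then every neighbourhood of $Z$ contains $Z(q_k)$ for large $k$.
\end{lemma}

\begin{proof}
Let $z_k\in Z(q_k)$ converge, along a subsequence, to $z\notin L$. It suffices to reach $z$ by chains of $f$ from points arbitrarily close to $L$. Indeed, if these points accumulate on $\overline U$, then $z\in Z_j$ for all $j$. Otherwise they accumulate at a point of $L\setminus\overline U\subset Z$. That point lies outside some $f^{-j}(K_0)$, so the depths are bounded, and a limit chain joins it to $z$.

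Take chains $\gamma_k$ of $f_k$ from $K_k(q_k)$ to $z_k$. By Lemma~\ref{lem:K}, their limit is a continuum joining $L$ to $z$. Put
\[
X=\bigcup_{i\ge0}f^{-i}(L)=L\cup\bigcup_{i\ge0}f^{-i}(L_1)\quad\text{(type I)},\qquad X=L\cup\bigcup_{i\ge0}f^{-i}(Y)\quad\text{(type II)}.
\]
In each case, the last expression is a countable union of disjoint compact sets, by \eqref{eq:Gamma}. By Sierpi\'nski's theorem, a continuum in $X$ lies in one of these sets. Our continuum has subcontinua, in every neighbourhood of $L$, which meet $L$ and are not contained in it. So it contains points $w\notin X$ arbitrarily close to $L$.

Fix such a $w$ and points $w_k\in\gamma_k$ tending to it. By Lemma~\ref{lem:K}, the part of $\gamma_k$ after $w_k$ has bounded depth. We may assume that the depths of its pieces do not depend on $k$. We show, one piece at a time, that all its limit points are reached from $w$ by chains of $f$.

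Put $Y_i=\bigcup_{n<i}f^{-n}(Y)$. Compact subsets of $U$ lie in $U_k$ for large $k$, so $\limsup x_k\le x$. Therefore
\begin{equation}\label{eq:conv}
a_k\in f_k^{-i}(\Gamma_k),\quad a_k\to a\notin Y_i\qquad\Longrightarrow\qquad f_k^i(a_k)\to f^i(a)\in\Gamma.
\end{equation}
The fibres of $f^i$ are finite. So outgoing paths of $f_k$ of depth $i$ that stay away from $Y_i$ subconverge to an outgoing path of $f$. Now consider pieces of depth $i$ whose initial points tend to $a$.

In type I, assume inductively that $a\notin X$. Then $f^i(a)<x'$. By \eqref{eq:Gamma}, the compact set $A=f^{-i}([-\infty,f^i(a)])$ is disjoint from $X\supset Y_i$. By \eqref{eq:conv}, the limit of the pieces is a continuum in $A\cup Y_i$, hence in $A$. So it is an outgoing path, and it ends outside $X$.

In type II, assume inductively that $a\notin Y_i$. For finite $t$, the set $f^{-i}([t,x])$ is disjoint from $Y_i$. So, as before, the parts of the pieces on which $f_k^i\ge t$ converge to an outgoing path from $a$. Let $t\to-\infty$. Any remaining limit points lie in a connected subset of $f^{-i}(\infty)\cup Y_i$ containing the end $a'\in f^{-i}(\infty)$ of this path. The component of that set containing $a'$ is either $\{a'\}$ or a lift of $Y$ of depth $i-1$ starting at $a'$, which is an outgoing path. Thus all limit points are reached from $a$. By \eqref{eq:Gamma} they lie outside $Y_{i-1}$, so the induction continues.
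\end{proof}

\section{Construction of the example -- the perturbations}

\subsection{Approximation with control of critical values}
The next lemma is a simple variant of results of Bishop and Lazebnik \cite{BL}.

\begin{lemma}\label{lem:runge}
Let $S$ be a finite union of disjoint bounded Jordan domains $S_j$, each symmetric in $\R$, with $0\notin\overline S$. Let $a_j\in S_j\cap\R$. Let $F\colon\clC\setminus S\to\clC$ be real, continuous, finite on $\bd S$ and meromorphic off $\overline S$, with $F(0)=F'(0)=0$. For every $\eps>0$ there is a real rational map $q$ with $q(0)=q'(0)=0$ such that:
\begin{enumerate}[$($a$)$]
\item $|q-F|<\eps$ on $\clC\setminus S$, and the only poles of $q$ in $S$ are the $a_j$;
\item for $z\in S$, either $|q'(z)|>1/\eps$, or $|z-z'|<\eps$ and $|q(z)-F(z')|<\eps$ for some $z'\in\bd S$;
\item $q>\min_{\bd S\cap\R}F-\eps$ on $S\cap\R$.
\end{enumerate}
\end{lemma}

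\begin{proof}
Subtract the principal parts of $F$ and apply Mergelyan's theorem for finitely connected compact sets. This gives a real rational map $r$, with $r(0)=r'(0)=0$, that satisfies (a) with $\eps/4$. Choose compact sets $S_j'\subset S_j$ so large that every $z\in S_j\setminus S_j'$ is within $\eps$ of some $z'\in\bd S$ with $|r(z)-F(z')|<\eps/3$, where $z'$ is real if $z$ is.

Apply Hilbert's lemniscate theorem, in its form with Fekete polynomials \cite[Section~5.5]{Ran}, in the variable $1/(z-a_j)$. It gives a polynomial $r_j$ in this variable with $|r_j|<1$ off $S_j$, with $|r_j|>1$ on $S_j'$, and with all zeros off $S_j$. We can make $r_j$ real by multiplying it by its conjugate. We can also arrange $r_j(0)=0$, by taking a high power and multiplying by $z/(z-a_j)$. Each component of $\{|r_j|<1\}$ contains a zero, so this set is connected. By the Riemann--Hurwitz formula it contains all critical points other than $a_j$. Hence $|r_j'/r_j|\ge c$ on $\{|r_j|\ge1-c\}$, for some $c>0$.

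Put $q=r+\sum_jr_j^n$ with $n$ large and even. Then (a) and (c) hold. Let $z\in S_j$. If $|r_j(z)|^n<\eps/3$, then $z\notin S_j'$ and the second alternative of (b) holds. Otherwise $|(r_j^n)'(z)|\ge cn|r_j(z)|^n$. The other terms of $q'(z)$ are at most $C\max(1,|r_j(z)|)^C$, so the first alternative holds.
\end{proof}

In our applications $F$ is nowhere locally constant. For small $\eps$, by (a), (b) and Hurwitz's theorem, the finite values of $q$ at its non-zero critical points are close to $F(\bd S)$ or to the corresponding critical values of $F$. Below we check only (Q1)--(Q4), since Lemma~\ref{lem:gen} then gives (Q5) after an arbitrarily small change.

\subsection{Stretching}
Here we use the idea of exposing a boundary point; compare \cite{FW}.

\begin{lemma}\label{lem:stretch}
Let $q$ be admissible, let $y$ be its tip or one of its poles, and suppose that $[y',y)$ contains no poles. There is a perturbation by admissible maps $q_k$, supported on $[y',y]$, such that:
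\begin{enumerate}[$($a$)$]
\item the poles of $q_k$ accumulate only at $y'$ and at the poles of $q$ other than $y$;
\item $x_k\to y'$ if $y=x$, and $\varphi_k\to\varphi$ uniformly if $y$ is a pole;
\item $P_s(q_k)\to P_s(q)$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_k$ be the union of the top, left and bottom sides of the rectangle $[y',y]\times[-1/k,1/k]$. Let $\sigma_k\colon\clC\setminus\Delta_k\to\clC\setminus[y',y]$ be the conformal map fixing $\infty$ with positive derivative. By Carath\'eodory's kernel theorem, $\sigma_k\to\id$ off $[y',y]$. Since $\sigma_k$ maps $(y',+\infty)$ increasingly onto $(y,+\infty)$, we have $\sigma_k(y'+1/k)=y+\eta_k$ with $\eta_k\to0^+$.

Put $\tau_k=\sigma_k\circ A_k-\eta_k$, where the real affine maps $A_k\to\id$ are chosen so that $\tau_k$ fixes $0$ and $\beta$. Then $F_k=q\circ\tau_k$ is meromorphic off the arc $\Delta_k'=A_k^{-1}(\Delta_k)$. On its domain it satisfies (Q1) and (Q2), with tip $\tau_k^{-1}(x)$. Its cluster values on $\Delta_k'$ form the compact set $V_k=q([y'-\eta_k,y-\eta_k])\subset(q(\beta),+\infty)$.

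Choose a thin closed half-strip $T_k$ around a ray $[t,+\infty)$, $t>\beta$, with $E(V_k)\subset\inter T_k$. We take it so thin that an iterate of $E\circ F_k$ carries it into $P$ within the right half-plane. Next choose a thin symmetric Jordan neighbourhood $S$ of $\Delta_k'$ with $F_k(\bd S)\subset\Pi\cap E^{-1}(\inter T_k)$. Apply Lemma~\ref{lem:runge} to $F_k$, with the pole at $\Delta_k'\cap\R$ and a very small $\eps$. The resulting $q_k$ satisfies (Q1)--(Q3), and $K_j(q_k)$ misses $T_k$ for large $j$. By Lemma~\ref{lem:K}, for large $k$ it satisfies (Q4), with $N$ the component of $N_L\setminus T_k$ containing $0$.

Assertions (a) and (b) are clear. For (c), the set $\varphi([0,1]\cdot\Sigma_s)$ is compact, forward invariant and disjoint from $[y',y]$. Moreover, $\varphi_k\to\varphi$ on compact subsets of $\D$, and $f$ is expanding near $\varphi(\Sigma_s)$. Pulling back radial segments therefore gives $\varphi_k\to\varphi$ uniformly on $[0,1]\cdot\Sigma_s$. So the potentials defining $P_s$ converge uniformly.
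\end{proof}

\subsection{Flattening}
We lower the dimension by erasing most of the Beltrami coefficient of the straightening map. For the effect of sparse Beltrami coefficients on integral means, compare \cite{Ivr}.

\begin{lemma}\label{lem:flat}
Let $q$ be admissible, with $P_s(q)<0$ and $Y=\varphi(\overline{H_s})\subset\HH_{<-1/2}\cap q^{-1}(\Pi)$. There is a perturbation by admissible maps $q_k$, supported on $Y$, such that:
\begin{enumerate}[$($a$)$]
\item $\dim_H\bd U_k\to1$, and for each $s'$ we have $P_{s'}(q_k)<0$ for large $k$;
\item $x_k\to x$, and the poles of $q_k$ accumulate only at $x$ and at the poles of $q$;
\item if $z_k\to z\in\C$ and $q_k'(z_k)$ is bounded, along some subsequence, then $q_k(z_k)\to q(z)$ along it.
\end{enumerate}
\end{lemma}

\begin{proof}
For large integers $n_0,n_1$, consider the box
\[
Q=\{e^t\xi:\ \xi\in\overline{H_s},\ 2^{-n_0-n_1}\le t\le2^{-n_0}\}.
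\]

\smallskip\noindent\emph{Step $1$: surgery.}
Choose smooth symmetric Jordan domains $\overline U\subset W^-\Subset W'\Subset W^+$ such that $f$ is quadratic-like on $W'$ and on $W^+$. Put $W=f(W')$. For a small $\eta>0$, let $\mathcal X$ be the set of real holomorphic maps $\vartheta$ on $W^+$ with $\vartheta(0)=0$ and $|\vartheta-\id|\le\eta$. It is convex, and compact for locally uniform convergence.

For $\vartheta\in\mathcal X$, the map $f\circ\vartheta^{-1}\colon\vartheta(W')\to W$ is quadratic-like, with Julia set close to $\bd U$. It is conjugate to $z^2\colon\D(0,2)\to\D(0,4)$ by a real $K$-quasiconformal map $\Phi_\vartheta\colon\D(0,4)\to W$ which is conformal on $\D$. To obtain $\Phi_\vartheta$, choose it on the fundamental annulus, continuously in $\vartheta$ for the $C^1$ topology, and pull back \cite{DH}. Then $K$ is uniform, $\Phi_\vartheta$ depends continuously on $\vartheta$, and so does its Beltrami coefficient $\mu_\vartheta$, for convergence almost everywhere.

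Let $\mu_\vartheta'$ equal $0$ at points whose orbit under $z^2$ meets $Q$, and $\mu_\vartheta$ elsewhere. It is invariant under $z^2$ outside $Q$. Define real $K$-quasiconformal homeomorphisms $\psi,\tilde\psi$ of $\clC$, fixing $0,b,\infty$, as follows.
\begin{itemize}
\item The map $\psi$ is conformal off $W$, and $\Psi=\psi\circ\Phi_\vartheta$ has coefficient $\mu_\vartheta'$.
\item The map $\tilde\psi$ has the coefficient of $\psi\circ\vartheta$ on $W'$, and that of $\psi\circ E\circ q$ elsewhere.
\end{itemize}
These conditions pass to limits and determine the maps, so both depend continuously on $\vartheta$. The map $\psi$ is conformal off $\Phi_\vartheta(\{0\le\log|z|\le2^{-n_0}\})$. As $n_0\to\infty$, any limit of the maps $\psi$ or $\tilde\psi$ is therefore conformal almost everywhere. Hence $\psi,\tilde\psi\to\id$, uniformly in $\vartheta$ and $n_1$.

For large $n_0$, the map $\psi^{-1}\circ\tilde\psi$ is thus holomorphic and close to $\id$ on the annulus $W^+\setminus\overline{W^-}$. Write it as $\vartheta^*+e$, where $\vartheta^*$ is holomorphic on $W^+$, $\vartheta^*(0)=0$, and $e$ is holomorphic on $\clC\setminus\overline{W^-}$. By Cauchy's estimates, $e$ and $\vartheta^*-\id$ are small. So $\vartheta\mapsto\vartheta^*$ is a continuous self-map of $\mathcal X$. Let $\vartheta$ be a fixed point, given by the Schauder--Tychonoff theorem. It tends to $\id$ as $n_0\to\infty$.

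We claim that $e=0$. The map $\chi=\tilde\psi\circ\vartheta^{-1}\circ\psi^{-1}$ is conformal on $\psi(\vartheta(W'))$ and fixes $0$. On a fixed annulus compactly contained in $W'\setminus\overline{W^-}$ and surrounding $W^-$, we have
\[
(\chi-\id)\circ\psi\circ\vartheta=\psi\circ(\vartheta+e)-\psi\circ\vartheta=e\int_0^1\psi'(\vartheta+te)\,dt,
\]
and the integral is close to $1$. Suppose $e\not\equiv0$, and take a Jordan curve around this annulus avoiding the zeros of $e$. The left side has winding number at least $1$ along it, because $\chi(0)=0$. The right side has winding number at most $0$, because $e$ is holomorphic outside the curve. This contradiction proves the claim. So $\chi=\id$, that is, $\tilde\psi=\psi\circ\vartheta$ on $W'$.

Lift $\psi$ to the map $\psi_1$ with $E\circ\psi_1=\psi\circ E$ and $\psi_1(0)=0$. Put $F=\psi_1\circ q\circ\tilde\psi^{-1}$. Then
\begin{equation}\label{eq:Psi}
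F(\Psi(z))=\ell(\Psi(z^2)),\qquad|z|<2.
\end{equation}
The map $F$ is real, continuous on $\clC$ and meromorphic off $\Psi(Q)$. As $n_0\to\infty$ we have $F\to q$ and $\Psi\to\Phi_{\id}$, uniformly in $n_1$.

\smallskip\noindent\emph{Step $2$: integral means.}
Fix $t>1$ with $(t-1)\log2+P_s(q)<0$, and put $r_n=\exp(-2^{-n})$. We claim that for every $\eps>0$, if $n_0$ is large and then $n_1$ is large, we have
\begin{equation}\label{eq:means}
\int_\T|\Psi'(r_n\xi)|^t\,dm(\xi)=O(e^{\eps n}).
\end{equation}

Fix a large integer $l$. For a map $\Phi$ conformal in $\D$, write $R_n(\Phi,\xi)=|\Phi'(r_{n+l}\xi)/\Phi'(r_n\xi)|$. There is $l'=l'(K,l)$ with the following property. Let $n>l'$, and suppose that two $K$-quasiconformal maps of $\D(0,4)$, conformal in $\D$, have the same coefficient on
\[
\Omega_n(\xi)=\{z:\ |\log(z/\xi)|<2^{l'-n},\ \log|z|>2^{-l'-n}\}.
\]
Then their values of $R_n$ at $\xi$ differ by a factor at most $2$. Indeed, otherwise we could let $l'\to\infty$ and rescale. The limits would be two quasiconformal maps of $\C$ with the same coefficient, which do not differ by an affine map.

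The endpoints of $H_s$ are mapped to $-1$ by $z^{2^{s-1}}$. So there are open arcs $H^-\Subset H_s\Subset H^+$ such that every point of $H^+$ enters $H^-$ within $s$ iterates. Put $M=n_0+l+l'+s$ and $\mathcal T(\xi)=\{j\ge0:\xi^{2^j}\in H^-\}$. For large $n_0$, the integers $n\ge M$ fall into three classes.

(i) \emph{$\mathcal T(\xi)$ contains some $j\in[n-n_1+M,n-M]$.} Then $z^{2^j}\in Q$ for all $z\in\Omega_n(\xi)$, so $\mu_\vartheta'=0$ there. Comparison with the identity gives $R_n(\Psi,\xi)\le2$.

(ii) \emph{$\mathcal T(\xi)$ misses $[n-n_1-M,n+M]$.} If $z\in\Omega_n(\xi)$ and $z^{2^j}\in Q$, then $n-n_0-n_1-l'\le j\le n-n_0+l'$ and $\xi^{2^j}\in H^+$, which is impossible. So $\mu_\vartheta'=\mu_\vartheta$ on $\Omega_n(\xi)$. Let $J\in\mathcal D_l$ contain $\xi^{2^n}$. By bounded distortion, and since $\vartheta$ is close to $\id$,
\[
R_n(\Psi,\xi)\le2R_n(\Phi_\vartheta,\xi)\le C2^l\diam\Phi_\vartheta(J)\le2C2^l\diam\varphi(J),
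\]
with $C$ independent of $l$. The binary word of $J$ contains neither $01^{s-1}$ nor $10^{s-1}$. Continuing it with alternating digits shows that $J$ meets $\Sigma_s$.

(iii) \emph{The remaining $n$.} Here $n$ or $n-n_1$ is within $M$ of an end of a gap of $\mathcal T(\xi)$ longer than $n_1-2M$. So these $n$ have density $O(M/n_1)$, uniformly in $\xi$. For them we use Koebe's bound $R_n\le e^{Cl}$.

Let $w(J)=1+(2^l\diam\varphi(J))^t$ if $J\in\mathcal D_l$ meets $\Sigma_s$, and $w(J)=1$ otherwise. By the choice of $t$, the mean of $w$ over $\mathcal D_l$ is bounded independently of $l$. Let $J_i\in\mathcal D_l$ contain $\xi^{2^{il}}$. For large $n_1$, the three cases give
\[
|\Psi'(r_{nl}\xi)|^t\le C'C^n\prod_{i<n}w(J_i),
\]
where $C$ is independent of $l$, and $C'$ is independent of $n$ and $\xi$. The arcs $J_i$ are independent random variables. So the integral at radius $r_{nl}$ is $O(C_1^n)$, with $C_1$ independent of $l$. Taking $l>\eps^{-1}\log C_1$ proves \eqref{eq:means}.

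Since $\Psi$ is quasiconformal, $\diam\Psi(J)\asymp|J||\Psi'(z_J)|$. By \eqref{eq:means} and H\"older's inequality, every family $\mathcal F\subset\mathcal D_n$ satisfies
\[
\sum_{J\in\mathcal F}\diam\Psi(J)\le C'e^{\eps n}(2^{-n}\#\mathcal F)^{1-1/t}.
\]
Also $\diam\Psi(J)\le Ce^{-cn}$, with $c=c(K)>0$. Hence
\begin{equation}\label{eq:dim}
\dim_H\Psi(\T)\le1+\eps/c,\qquad P_{s'}(F)\le\eps-(1-1/t)\big(\log2-h_{top}(\Sigma_{s'})\big).
\end{equation}

\smallskip\noindent\emph{Step $3$: return to rational maps.}
For each $k$, take $\eps=1/k$ and suitable $n_0\ge k$ and $n_1$. Let $D_j=\Psi(\{\log|z|<2^{-j/2}\})$ and $j_*=2(n_0+n_1)$. The curves $\bd D_j$ cut $\inter\Psi(Q)$ into $2n_1$ symmetric Jordan domains. Apply Lemma~\ref{lem:runge} to $F$ and their union $S$, with a very small error, to obtain $q_k$.

The map $F$ satisfies (Q2) with tip $\Psi(-1)$. Indeed, $\psi_1$ and $\tilde\psi$ are increasing on $\R$, and $\tilde\psi^{-1}(\Psi(-1))$ is close to $x$, where $q'<0$. Its critical values are the $\psi_1$-images of those of $q$, and $F(\bd S)$ is close to $q(Y)$. So $q_k$ satisfies (Q1)--(Q3) for large $k$, and (b) and (c) hold.

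By \eqref{eq:Psi}, $q_k(\bd D_j)$ is close to $\ell(\bd D_{j-2})$, and so it misses $\ell(\overline{D_{j-1}})$, for $3\le j\le j_*$. Thus $K_i(q_k)\subset D_{j-1}$ implies $K_{i+1}(q_k)\subset D_j$. By Lemma~\ref{lem:K}, some $K_i(q_k)$ lies in $D_2$. Hence a later one lies in $N=D_{j_*}$. The set $\ell(\overline N)$ misses $F(\bd S)$ by \eqref{eq:Psi}. For large $k$ it also misses the values of $F$ at its non-zero critical points, since $\overline N\to\overline U$. This proves (Q4).

Finally, $E\circ F$ is quadratic-like on $D_{j_*}$, and $f_k$ is as close to it as we wish. So (a) follows from \eqref{eq:dim}.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

For $R\ge1/2$, say that an admissible map has property $(*)_R$ if, for some $s\ge4$,
\[
P_s(q)<0\qquad\text{and}\qquad\varphi(\overline{H_s})\subset\HH_{<-R}\cap q^{-1}(\Pi).
\]
For large $b$, the map $q_0$ has $(*)_{1/2}$ with $s=4$, and its tip is less than $-3/4$. This is because $f$ and $bq_0$ are close to $z^2$, and $\varphi$ is close to $\id$.

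A \emph{move} replaces $q$ by a term $q_k$ of a perturbation given by Lemma~\ref{lem:stretch} or~\ref{lem:flat}. At each move, $k$ may be taken as large as we wish, depending on all previous choices.

\begin{lemma}\label{lem:cycle}
Let $R<R'<R''$. Suppose that $q$ has $(*)_R$ and $x<-R'$. Then finitely many moves supported in $\HH_{<-R}$, one of which is a flattening, lead to a map with $(*)_{R'}$ and tip less than $-R''$.
\end{lemma}

\begin{proof}
Fix $x'<\min(x,-R'')-1$. By Lemma~\ref{lem:stretch}, move all poles to the left of $x'$, beginning with the leftmost. The hypotheses persist, and we call the result $q$ again. Let $I=[x',x]$, let $L$ be the associated continuum, and put $Y=\varphi(\overline{H_s})$.

Fix $r>0$ with $x+3r<-R'$. The only point of $f^{-1}(\beta)$ in $\Gamma\cup Y$ is $x$. So there is a small closed disc $D$ centred at $\beta$, with double $2D$, such that $\ell(2D)\subset\Pi$ and only one component of $f^{-1}(2D)$ meets $\Gamma\cup Y$. We may assume that this component lies in $\D(x,r)$.

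Let $J_j=\{e^{2\pi i\theta}:0\le\theta\le2^{-j}\}$. Let $M_j$ be the union of $\varphi(J_j)$ and the lifts of $I$ that start on it. These sets shrink to $\beta$. Choose $s'\ge4$ with $M_{s'-1}\subset\inter D$.

Now flatten over $H_s$, so that $P_{s'}<0$. Then move the new poles into $(x',x'+1/2)$, beginning with the leftmost. Finally move the tip close to $x'+3/4$. By Lemma~\ref{lem:stretch}(c), the inequality $P_{s'}<0$ persists. Making these moves with increasing accuracy gives a perturbation $\tilde q_k$ of $q$, supported on $Y\cup I$. The two claims below show that $\tilde\varphi_k(\overline{H_{s'}})\subset\HH_{<-R'}\cap\tilde q_k^{-1}(\Pi)$ for large $k$, which proves the lemma.

\smallskip\noindent\emph{Claim $1$. For large $k$, $\tilde f_k$ maps $\tilde\varphi_k(\overline{H_{s'}})$ into $D$.}

Let $A_j$ be a limit of the sets $\tilde\varphi_k(J_j)$, $j\ge1$. It is a continuum in the closed upper half-plane which contains $\beta$ and misses $U$. By Lemma~\ref{lem:K} it lies in $L$, hence in $M_1$. If $A_j\subset M_j$, then
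\[
A_{j+1}\subset M_1\cap\big(f^{-1}(M_j)\cup Y\cup I\big)\subset M_{j+1}\cup Y\cup I.
\]
Since $M_{j+1}$ is disjoint from $Y\cup I$, we get $A_{j+1}\subset M_{j+1}$. Thus $A_{s'-1}\subset\inter D$, and the claim follows by symmetry.

\smallskip\noindent\emph{Claim $2$. From the flattening on, every component of the preimage of $D$ that meets the current ray $\Gamma$ lies in $\HH_{<-R'}$.}

Suppose that components $A_k$ violate this for the flattened maps $q_k$. Their limit is a continuum in $f^{-1}(D)\cup Y$ which meets $\Gamma$. So it lies in $\D(x,r)\cup Y$ and meets $\D(x,r)$. Hence there are $z_k\in A_k$ tending to a point $z\in Y$ with $|z-x|=2r$. In particular $q(z)\notin\ell(2D)$. By Lemma~\ref{lem:flat}(c), $|q_k'|\to\infty$ uniformly on the part of $f_k^{-1}(2D)$ in a small disc about $z$. Therefore the branch of $f_k^{-1}$ at $z_k$ continues over $\inter2D$, and its image shrinks to $z$. This image contains $A_k$, a contradiction.

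The later moves are supported in $\Gamma$. For them, a limit of the components in question is a bounded continuum in $f^{-1}(D)\cup\Gamma$ meeting $\Gamma$, where $f$ and $\Gamma$ refer to the preceding map. So the property persists.
\end{proof}

\begin{proof}[Proof of Theorem \rm C]
Let $R_1=1/2$, $R_2=3/4$ and $R_n=n$ for $n\ge3$. Starting from $q_0$, apply Lemma~\ref{lem:cycle} successively with $(R,R',R'')=(R_n,R_{n+1},R_{n+2})$. Let $q^{(i)}$ be the admissible map obtained after the $i$th move.

Make the $n$th flattening so that $\dim_H\bd U<1+1/n$. By \eqref{eq:Z}, the set $Z\setminus U$ of this map lies in a finite union $O_n$ of open spherical discs whose diameters satisfy $\sum d_j^{1+1/n}<1/n$. Choose $r<1$ so that $Z\subset O_n\cup\inter B_n$, where $B_n=\varphi(\overline{\D(0,r)})$. Put $B_n'=\varphi(\D(0,r^{3/2}))$. We require all later maps to satisfy
\begin{equation}\label{eq:keep}
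Z\subset O_n\cup\inter B_n,\qquad f(B_n)\subset B_n'.
\end{equation}
The first condition can be kept at each move by Lemma~\ref{lem:Z}. The second implies $B_n\subset U$, so it can be kept because moves are supported off $U$. At each move only finitely many such conditions are in force. If the $i$th move belongs to the $n$th application of Lemma~\ref{lem:cycle}, we also require $|q^{(i)}-q^{(i-1)}|<2^{-i}$ on $\HH_{\ge-R_n}$.

Then $q^{(i)}$ converges locally uniformly in $\C$ to an entire function $q$ with a double zero at $0$. From now on $f$ denotes the transcendental entire map $E\circ q$.

By (Q3), all inverse branches of $q^{(i)}$ on the half-plane $\C\setminus\overline\Pi$ are univalent. They omit $\infty$ and a fixed neighbourhood of $0$, so they form a normal family. Passing to the limit, we see that every point of $q^{-1}(\C\setminus\overline\Pi)$ lies in the image of an inverse branch of $q$ defined on the whole half-plane. Thus $\Sing(q)\subset\overline\Pi$. So $\Sing(f)\subset\{b\}\cup E(\overline\Pi)$ is bounded, and $f\in\mathcal B$.

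The derivatives at $0$ of the Riemann maps $\varphi^{(i)}$ tend to $2/f''(0)$. So a subsequence converges to a univalent map $\varphi$ with $f(\varphi(z))=\varphi(z^2)$. The domain $U=\varphi(\D)$ is mapped properly onto itself with degree two. Hence it is a component of $f^{-n}(U)$ for every $n$, and so it is the immediate component of the basin of $0$.

By \eqref{eq:keep}, $\overline U\subset\overline{O_n}\cup B_n$ and $B_n\subset U$. Thus $\bd U\subset\overline{O_n}$ for every $n$, which gives $\dim_H\bd U\le1$. The boundary of $U$ in $\clC$ is a non-degenerate continuum, so $\dim_H\bd U=1$.
\end{proof}

\appendix
\section{The Riemann map does not extend}

The following argument is in the spirit of Brolin \cite[Lemma~9.1]{Bro} and Azarina \cite{Aza}; see also the appendix of \cite{BKMPZ}. We use the notation of Section~\ref{sec:branches}.

\begin{lemma}\label{lem:rigid}
The map $\varphi$ has no holomorphic extension to a neighbourhood of a point of $\T$.
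\end{lemma}

\begin{proof}
Otherwise it extends near a repelling periodic point $\xi$ of $g$. Passing to an iterate, assume that $\xi$ is fixed, with multiplier $\lambda$. Let $L\colon\C\to\clC$ be its Poincar\'e function, so that $L(0)=\xi$ and $L(\lambda z)=g(L(z))$. The germ $M=\varphi\circ L$ satisfies $M(\lambda z)=f(M(z))$. So it extends to an entire function, and $M=\varphi\circ L$ on $L^{-1}(\D)$.

The closure $\mathcal P$ of the postcritical set of $g$ is countable, and $L$ is a covering over its complement. Suppose $L(z)=L(z')\notin\mathcal P$. Continue the two corresponding inverse branches of $L$ along a path into $\D$ that avoids $\mathcal P$. Their compositions with $M$ agree in $\D$, so $M(z)=M(z')$. By continuity, $M=\Phi\circ L$ for a holomorphic function $\Phi\colon L(\C)\to\C$ extending $\varphi$.

As $\Phi$ is not constant, $L(\C)\ne\clC$. So $g$ has exceptional points. They lie off $\T$ and are symmetric in $\T$, so $g(z)=z^d$. Then $\Phi$ is entire and $\Phi(z^d)=f(\Phi(z))$.

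The closed set $\Phi^{-1}(J(f))$ is invariant under multiplication by all $d^n$th roots of unity, hence under all rotations. Suppose $\Phi(z)\in U$ with $|z|>1$. Then $\Phi$ maps the circle of radius $|z|$ into $U$. Since $U$ is simply connected, $\Phi$ maps the enclosed disc into $U$ too. This contradicts $\Phi(\T)=\bd U$. So each point of $U$ has exactly one preimage, and $\Phi$ is affine. Then $f$ is a polynomial, a contradiction.
\end{proof}

\end{document}
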